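\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{mathtools,amssymb,amsthm}
\allowdisplaybreaks[2]
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{One Run of $k$-means++ Is Good for Most Numbers of Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rozho\v{n} proved that $k$-means++ is an $O(1)$-approximation with constant
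probability when $k$ is uniform in $\{K,\ldots,2K-1\}$. We improve both the
probability and the constant. First, with probability at least
$1-e^{-\eps K}$, a single run is an $O(1/\eps)$-approximation for all but
$\eps K$ of these budgets simultaneously. This follows from a tail bound that
is tight, up to a constant factor in the exponent, throughout the
large-deviation range. Second, the geometric mean of the approximation ratio is
at most $14.24$ in this experiment, and at most $7.12$ when $k$ is uniform in
$\{1,\ldots,K\}$. Neither number can be replaced by anything below
$2e^\gamma\approx3.56$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given a dataset $X$ of points in $\R^d$ and a budget $k$, the goal of
$k$-means clustering is to find a set $C$ of $k$ centers with small cost
\[
  \phi(X,C)=\sum_{x\in X}\min_{c\in C}\|x-c\|^2 .
\]
The $k$-means++ algorithm \cite{AV07} starts from a uniformly random point of
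$X$ and keeps adding \emph{cost-proportional samples}: if $C_i$ is the current
set of centers, it adds $x$ with probability $\phi(x,C_i)/\phi(X,C_i)$. This
rule does not depend on $k$, so one run gives a solution for every budget. Let
$\ALG^k=\phi(X,C_k)$, let $\OPT^k$ be the least cost of $k$ centers, and put
\[
  R_k=\ALG^k/\OPT^k .
\]

An adversary who knows $k$ can force $\E R_k=\Omega(\log k)$ \cite{AV07}.
Rozho\v{n} \cite{Roz26} showed that no dataset is this hard for most budgets.
His theorem gives a universal constant such that, for more than half of the
budgets $k\in\{K,\ldots,2K-1\}$, the ratio $R_k$ is at most this constant with
probability at least $1/2$.

That theorem looks at one budget at a time. It leaves open whether an unlucky
run can fail on almost all budgets together. Better estimates for individual
budgets cannot rule this out, because every individual budget may fail with
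constant probability (Section~\ref{sec:lower}). Our main result controls the
joint distribution of the failures.

\begin{theorem}\label{thm:main}
There is a universal constant $\kappa$ such that, for every finite nonempty
dataset, all integers $1\le m\le K$ and every $\lambda\ge2$,
\begin{equation}\label{eq:main}
  \Prob\bigl[\,\#\{k\le K: R_k>\lambda\}\ge m\,\bigr]
  \le\min\left\{
    \left(\frac{\kappa K}{m\lambda}\right)^{m/24},\
    \left(\frac{\kappa K\ln^2\lambda}{m\lambda}\right)^{m}
  \right\}.
\end{equation}
In particular, for every $\eps\in(0,1]$, with probability at least
$1-e^{-\eps K}$ one run has $R_k=O(1/\eps)$ for more than $(1-\eps)K$ of the
budgets $k\in\{K,\ldots,2K-1\}$.
\end{theorem}

For the last sentence, apply \eqref{eq:main} with $2K$ in place of $K$,
$m=\lceil\eps K\rceil$ and $\lambda=2e^{24}\kappa/\eps$.

Our constant $\kappa$ is large, as is the constant in \cite{Roz26}, where
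tracing the proof gives a value above $10^{30}$. A separate argument shows that
the typical ratio is in fact small. Throughout, let
\[
  \alpha=\frac{3+\sqrt5}{2}\approx2.618 .
\]

\begin{theorem}\label{thm:constant}
For every finite nonempty dataset and all integers $1\le W\le N$, if $k$ is
uniform in $\{N-W+1,\ldots,N\}$, then
\[
  \exp\bigl(\E\ln R_k\bigr)\le e\alpha\,\frac NW .
\]
The bound is $e\alpha<7.12$ for the range $\{1,\ldots,K\}$, and is less than
$2e\alpha<14.24$ for the range $\{K,\ldots,2K-1\}$.
\end{theorem}

Since $R_k\ge1$, Markov's inequality gives any ratio above $14.24$ with
constant probability in the experiment of \cite{Roz26}. Applying it twice gives
the exact statement of that paper with the constant $(2e\alpha)^4<42000$.

Both theorems come with lower bounds. Here $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}[label=(\roman*)]
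  \item For all integers $1\le m\le K$ and every $\lambda\ge K/m$, some dataset
  satisfies
  \[
    \Prob\bigl[\,\#\{K\le k<2K: R_k>\lambda\}\ge m\,\bigr]
    \ge\left(\frac{K}{60\,m\lambda}\right)^m .
  \]
  \item There are datasets $X_K$ such that, for every $\eta>0$, we have
  $\Prob[R_k\ge2e^\gamma-\eta]\to1$ as $K\to\infty$, uniformly over
  $K^{3/4}\le k<2K$.
\end{enumerate}
\end{theorem}

Hence, once $m\lambda/K$ exceeds a universal constant, the worst-case
probability that $m$ of the budgets $K,\ldots,2K-1$ have ratio above $\lambda$
is $\exp(-\Theta(m\ln(m\lambda/K)))$. The second bound in \eqref{eq:main} also
has the right exponent $m$. By (ii), the constant $e\alpha$ is within a factor
of two of the best possible, since $e\alpha<4e^\gamma$.

\subsection{Related work}

\paragraph{Fixed-budget guarantees.}
The bound $\E R_k\le8(\ln k+2)$ of \cite{AV07} was lowered to $5(\ln k+2)$ in
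\cite{MRS20} and to $\alpha(1+H_{k-1})$ by Kaplan and Naori \cite{KN26}, where
$H_j$ is the $j$th harmonic number. Reddy \cite{Red26} determined the worst
case exactly; it is $2+2H_{k-1}$ for $k\ge19$. For a prescribed $k$, a
logarithmic ratio can even be overwhelmingly likely \cite{BR13}. The constant
$\alpha$ in Theorem~\ref{thm:constant} comes from the balancing idea of
\cite{KN26}.

\paragraph{Oversampling.}
A constant fraction of extra centers makes $k$-means++ a constant-factor
approximation to $\OPT^k$ \cite{ADK09,Wei16,MRS20,KN26}. These analyses fix one
optimal clustering and count the samples wasted on clusters that already have a
center. We also count wasted samples, but for all budgets at once.

\paragraph{Smoothed and incremental models.}
Budget-smoothed analysis was introduced for submodular maximization in
\cite{RZ22} and applied to $k$-means++ in \cite{Roz26}, which is the closest
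work to ours. Our quantities $z_b$ in Section~\ref{sec:main-proof} are modeled
on the $z^q$ of that paper. Other algorithms produce nested center sets
\cite{MP03} or nested partitions \cite{Pla06,LNRW10,Gro20} that are
constant-factor approximations for every budget. We use such partitions in the
analysis only.

\subsection{Our methods, in a nutshell}

For Theorem~\ref{thm:main} we fix a hierarchy of near-optimal clusterings. Each
sample is labeled, roughly, by the cost of the finest clustering in which it is
wasted. Many bad budgets force many labels to be much smaller than the current
cost, so we want such labels to be nearly independent. The obstacle is that one
early outlier can make the covered clusters expensive on many levels at once.
We show that the excess cost caused by an outlier can be spent only once. The
argument cuts a forest at every distance scale, in the spirit of the analysis
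of greedy online Steiner trees \cite{IW91}.

For Theorem~\ref{thm:constant} we keep a forecast of the final cost for every
future budget. A sample may worsen all the forecasts. However, the expected
increases of their logarithms telescope over the budgets and add up to at most
$1$. Each step therefore costs a factor $e$ in the product of all the ratios.

\section{Preliminaries}\label{sec:preliminaries}

The dataset is a multiset, and repeated points count as different elements. The
sampled centers are $c_1,c_2,\ldots$, and $C_i=\{c_1,\ldots,c_i\}$. \emph{Step}
$i$ is the drawing of $c_{i+1}$. A set $P\subseteq X$ is \emph{covered} once it
contains a sampled element. If $\OPT^k=0$, the first $k$ centers exhaust all
locations, and we set $R_k=1$. We write $x_+=\max\{x,0\}$.

For nonempty $P\subseteq X$, let $\mu_P$ be its mean,
$\OPT^1(P)=\phi(P,\{\mu_P\})$ and $\sigma_P^2=\OPT^1(P)/|P|$. We use the
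standard identities
\begin{equation}\label{eq:centroid}
  \phi(P,\{y\})=\OPT^1(P)+|P|\,\|y-\mu_P\|^2,
  \qquad
  \sum_{x,y\in P}\|x-y\|^2=2|P|\OPT^1(P).
\end{equation}

The next two lemmas are known, and we include proofs for completeness. The
first is due to Kaplan and Naori \cite{KN26}.

\begin{lemma}[Balancing]\label{lem:balance}
Let $C$ be a nonempty center set, let $P\subseteq X$ be nonempty, and put
$r_y=\phi(y,C)$. There are numbers $0\le p_y\le r_y$ for $y\in P$ with
\[
  \sum_{y\in P}(r_y-p_y)\le\alpha\OPT^1(P),
  \qquad
  \sum_{y\in P}p_y\bigl(\phi(P,\{y\})-\alpha\OPT^1(P)\bigr)\le0 .
\]
\end{lemma}

\begin{proof}
Write $o=\OPT^1(P)$. Take $p=r$ if $o=0$, and $p=0$ if $\phi(P,C)\le\alpha o$.
Otherwise choose $T>0$ with $\sum_y(r_y-T)_+=\alpha o$ and put
$p_y=\min\{r_y,T\}$. The identity $T(a-b)^2-(a^2-T)(T-b^2)=(ab-T)^2$ and the
triangle inequality give $(r_y-T)_+(T-r_z)_+\le T\|y-z\|^2$. The left side is
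nonzero for at most one ordering of each pair. Summing over pairs,
\[
  \alpha o\sum_z(T-r_z)_+\le T|P|o,
  \qquad\text{so}\qquad
  \sum_yp_y\ge T|P|(1-1/\alpha).
\]
By \eqref{eq:centroid},
$\sum_yp_y\phi(P,\{y\})\le o\sum_yp_y+T|P|o
\le\bigl(1+\frac{\alpha}{\alpha-1}\bigr)o\sum_yp_y$, and
$1+\frac{\alpha}{\alpha-1}=\alpha$.
\end{proof}

The second is the usual doubling construction of a hierarchy
\cite{Pla06,LNRW10,Gro20}.

\begin{lemma}[Hierarchy]\label{lem:hierarchy}
Suppose $\OPT^K>0$, and let $v_\ell=4^\ell\OPT^K$. There are partitions
$\cQ_0,\cQ_1,\ldots$ of $X$, each refining the next, such that
\[
  |\cQ_\ell|\le\min\{k:\OPT^k\le v_\ell\},
  \qquad
  \sum_{P\in\cQ_\ell}\OPT^1(P)\le8v_\ell .
\]
\end{lemma}

\begin{proof}
Let $F_\ell$ be a smallest center set of cost at most $v_\ell$, and let $\cQ_0$
be the clustering induced by $F_0$. To obtain $\cQ_\ell$, assign each
$Q\in\cQ_{\ell-1}$ to the center of $F_\ell$ nearest to $\mu_Q$, and merge the
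parts assigned to the same center. Serving $Q$ from this center costs
$\OPT^1(Q)+|Q|\phi(\mu_Q,F_\ell)\le3\OPT^1(Q)+2\phi(Q,F_\ell)$. By induction
the total is at most $24v_{\ell-1}+2v_\ell=8v_\ell$.
\end{proof}

\section{Analysis of a single run}\label{sec:analysis}

In this section we prove Theorem~\ref{thm:main}. We may assume $\OPT^K>0$.
Otherwise, decrease $K$ to the last budget with positive optimum; if fewer than
$m$ budgets remain, there is nothing to prove. Thus steps $1,\ldots,K$ are well
defined.

\subsection{Labeling the samples}

Fix the partitions of Lemma~\ref{lem:hierarchy}. The \emph{level} of step $i$
is the least $\ell$ such that $c_{i+1}$ shares a part of $\cQ_\ell$ with an
earlier center. It exists because $\cQ_\ell=\{X\}$ for large $\ell$. The
\emph{label} of the step is $w_i=v_\ell/4$.

\begin{lemma}\label{lem:count}
For $1\le j\le k\le K$, at least $k-j+1$ of the steps $1,\ldots,k$ have
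$w_i\le\OPT^j$.
\end{lemma}

\begin{proof}
Take the least $\ell$ with $\OPT^j\le v_\ell$. Then $v_\ell/4\le\OPT^j$ and
$|\cQ_\ell|\le j$. At most $j$ of the centers $c_1,\ldots,c_{k+1}$ are the
first in their part of $\cQ_\ell$. Each of the others comes from a step of
level at most $\ell$.
\end{proof}

\subsection{Wasted samples in nested clusters}

Let $P_1,\ldots,P_m\subseteq X$ be sets with $\OPT^1(P_j)>0$, any two of which
are nested or disjoint. Repetitions are allowed. Put $\cF=\{P_1,\ldots,P_m\}$.
The \emph{nodes} are the members of $\cF$ and the singletons of $X$. The
\emph{children} of $S\in\cF$ are the maximal nodes properly contained in $S$;
they partition $S$.

The following lemma is the core of the proof. For $m=1$ it is essentially the
one-cluster estimate of \cite{AV07}.

\begin{lemma}\label{lem:nested}
Let $i_1,\ldots,i_m\in\{1,\ldots,K\}$ be distinct. Let $\cE_j$ be the event
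that $C_{i_j}$ covers $P_j$ and $c_{i_j+1}$ lies in a child of $P_j$ that
$C_{i_j}$ does not cover. Then
\[
  \E\prod_{j=1}^m\bigl(\ALG^{i_j}\one_{\cE_j}\bigr)
  \le\prod_{j=1}^m\bigl(144e^4\OPT^1(P_j)\bigr).
\]
\end{lemma}

\begin{proof}
For nodes $S,Q$ and $i\ge1$, define nonnegative numbers by
\[
  \rho_i(S)^2=\frac{\phi(S,C_i)}{|S|},
  \qquad
  g(S,Q)^2=\frac1{|S||Q|}\sum_{x\in S,\,y\in Q}\|x-y\|^2
  =\|\mu_S-\mu_Q\|^2+\sigma_S^2+\sigma_Q^2 ,
\]
and set $\rho_0=\infty$. Minkowski's inequality and \eqref{eq:centroid} give
\begin{equation}\label{eq:lipschitz}
  |\rho_i(S)-\rho_i(Q)|\le g(S,Q),
  \qquad
  \sum_{Q\text{ child of }S}|Q|\,g(S,Q)^2=2|S|\sigma_S^2 .
\end{equation}
If $S\in\cF$ is first covered by $c_{i+1}$, where $0\le i\le K$, let $S'$ be
the child containing $c_{i+1}$ and put
\[
  h_S=\min\bigl\{g(S,S'),\ \max\{\rho_i(S),\sigma_S\}\bigr\}\ge\sigma_S .
\]
If $S$ is never covered, put $h_S=\sigma_S$. On $\cE_j$, let $Q_j$ be the child
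of $P_j$ containing $c_{i_j+1}$, and put
\[
  g_j=g(P_j,Q_j),\qquad D_j=\rho_{i_j}(P_j),\qquad
  \xi_j=\max\Bigl\{1,\frac{D_j}{2g_j}\Bigr\},\qquad
  Y_j=\frac{\ALG^{i_j}}{\xi_j^2}.
\]
Outside $\cE_j$, put $Y_j=0$. The lemma follows from the two inequalities
\begin{align}
  \E\Bigl[\prod_jY_j\prod_{S\in\cF}\frac{h_S^2}{\sigma_S^2}\Bigr]
  &\le8^m\prod_j\bigl(18\OPT^1(P_j)\bigr),\label{eq:random}\\
  \prod_j\xi_j&\le e^{2m}\prod_{S\in\cF}\frac{h_S}{\sigma_S}
  \qquad\text{on }\textstyle\bigcap_j\cE_j.\label{eq:deterministic}
\end{align}

\emph{Proof of \eqref{eq:random}.}
Reveal each center in stages. First reveal the largest uncovered node
containing it, and then descend one child at a time. At step $i_j$, the first
stage determines $Y_j$. By \eqref{eq:lipschitz}, on $\cE_j$ we have
$\phi(Q_j,C_{i_j})\le|Q_j|(D_j+g_j)^2\le9|Q_j|g_j^2\xi_j^2$. Summing over the
possible children,
\[
  \E[Y_j\mid c_1,\ldots,c_{i_j}]
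  \le9\sum_{Q\text{ child of }P_j}|Q|\,g(P_j,Q)^2=18\OPT^1(P_j).
\]

The descent from an uncovered $S\in\cF$ determines $h_S$. We claim that the
conditional expectation of $h_S^2/\sigma_S^2$ at this stage is at most $8$.
For the uniform center $c_1$ it is $2$, by \eqref{eq:lipschitz}. For a later
center $c_{i+1}$, write $\rho=\rho_i(S)$. If $\rho\le\sigma_S$, then
$h_S=\sigma_S$. Otherwise a child $Q$, with $g=g(S,Q)$, is chosen with
probability
\[
  \frac{|Q|\rho_i(Q)^2}{|S|\rho^2}\le\frac{2|Q|(\rho^2+g^2)}{|S|\rho^2},
\]
and then $h_S^2=\min\{\rho^2,g^2\}$. Since
$(\rho^2+g^2)\min\{\rho^2,g^2\}\le2\rho^2g^2$, the claim follows from
\eqref{eq:lipschitz}.

Consequently, the product of those factors $Y_j/(18\OPT^1(P_j))$ and
$h_S^2/(8\sigma_S^2)$ that have been revealed so far is a nonnegative
supermartingale starting at $1$. As $|\cF|\le m$, this proves
\eqref{eq:random}.

\emph{Proof of \eqref{eq:deterministic}.}
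We build a graph on the covered nodes and some new leaves.
\begin{itemize}
  \item Each covered $S\in\cF$ has an \emph{exit edge} of length $h_S$. It goes
  down to $S'$ if $h_S=g(S,S')$, and to a new leaf otherwise.
  \item Each $j$ gives a \emph{marked edge} of length $g_j$ from $P_j$ down to
  $Q_j$.
\end{itemize}
An edge into a node arises only when that node is first covered. It can be an
exit edge only if the parent was uncovered until then, and a marked edge only
if the parent was covered. The steps $i_j$ are distinct, so every vertex has at
most one edge from above, and the graph is a rooted forest. Every edge incident
to $S\in\cF$ has length at least $\sigma_S$.

Following exit edges from a covered node leads to a singleton or a new leaf,
which we call a \emph{terminal}. All nodes on this \emph{exit path} were first
covered by the same center. We say that this center \emph{owns} the path and
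its terminal. For every node $S$,
\begin{equation}\label{eq:terminal}
  \rho_i(S)\le\text{the distance in the forest from $S$ to any terminal owned
  by a center in }C_i .
\end{equation}
Indeed, $\rho_i$ is $1$-Lipschitz along edges between nodes by
\eqref{eq:lipschitz}. It vanishes on the singletons in $C_i$. If such a
terminal is a new leaf below $S^*$, then $\rho_i(S^*)\le h_{S^*}$, because
costs only decrease.

Fix $x>0$ and let $J_x=\{j:g_j\le x<D_j/2\}$. The depth of a vertex is its
distance from the root of its tree. Choose $\theta$ uniformly in $[0,x)$, and
delete every edge whose ends have different values of
$\lfloor(\text{depth}+\theta)/x\rfloor$. An edge of length $h$ is deleted with
probability $\min\{1,h/x\}$. The surviving edges have length less than $x$, and
the components have diameter less than $2x$.

Consider a component $\Gamma$ containing the surviving marked edges of
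$j_1,\ldots,j_s\in J_x$, where $s\ge1$ and $i_{j_1}<\cdots<i_{j_s}$. The exit
paths starting at
\[
  P_{j_1},\ Q_{j_1},\ \ldots,\ Q_{j_{s-1}}
\]
are owned by $s$ different centers, all in $C_{i_{j_s}}$. In particular they
are disjoint. None of them ends in $\Gamma$, by \eqref{eq:terminal} and
$D_{j_s}>2x$. So each leaves $\Gamma$ through the deleted exit edge of some
$S\in\Gamma\cap\cF$. This $S$ is incident to a surviving edge, so
$\sigma_S<x$.

Hence $|J_x|$ is at most the number of deleted marked edges with $g_j\le x$,
plus the number of deleted exit edges with $\sigma_S<x$. Averaging over
$\theta$ gives
\[
  |J_x|\le\sum_{j:\,g_j\le x}\frac{g_j}{x}
  +\sum_{S\in\cF:\,\sigma_S<x}\min\Bigl\{1,\frac{h_S}{x}\Bigr\}.
\]
Integrating against $dx/x$ yields
$\sum_j\ln\xi_j\le m+\sum_{S\in\cF}(1+\ln(h_S/\sigma_S))$, which implies
\eqref{eq:deterministic}.
\end{proof}

\subsection{Small labels are jointly unlikely}

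A \emph{test} is a deterministic quadruple $(i,u,\psi,\omega)$, where $i\le K$
is a step and $u,\psi,\omega>0$. It \emph{passes} if $w_i\le u$ and
$\ALG^i\ge\psi$. Its \emph{weight} is $\omega$ and its \emph{price} is
$\omega u/\psi$. Let $A=4\cdot10^5$.

\begin{lemma}\label{lem:tests}
Fix a countable collection of tests of total price $\pi$. Let $Z_i$ be the
total weight of the passing tests with step $i$. Then
$\E\prod_{i=1}^K(1+Z_i)\le e^{A\pi}$.
\end{lemma}

\begin{proof}
We show that any tests $(i_j,u_j,\psi_j,\omega_j)$ with distinct steps all pass
with probability at most $\prod_j(Au_j/\psi_j)$. The lemma then follows by
expanding the product.

Take a union bound over the level $\ell_j$ of each step $i_j$ and the part
$P_j\in\cQ_{\ell_j}$ that contains $c_{i_j+1}$. This part is already covered,
so it can be sampled only if $\OPT^1(P_j)>0$. Any two of the sets $P_j$ are
nested or disjoint. The child of $P_j$ containing $c_{i_j+1}$ is a singleton or
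a part at a lower level, and in both cases it is uncovered. So $\cE_j$ holds.
By Lemma~\ref{lem:nested} and Markov's inequality, the probability is at most
\[
  \prod_j\frac{144e^4}{\psi_j}
  \sum_{\ell:\,v_\ell\le4u_j}\ \sum_{P\in\cQ_\ell}\OPT^1(P)
  \le\prod_j\frac{144e^4}{\psi_j}\cdot\frac{128u_j}{3}
  \le\prod_j\frac{Au_j}{\psi_j}.\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main-proof}

Call a budget $k\le K$ \emph{bad} if $R_k>\lambda$. We begin with the easier of
the two bounds.

\begin{proof}[Proof of the second bound in \eqref{eq:main}]
Put
\[
  \psi_i=\min\{\ALG^i,\lambda\OPT^i\},\qquad
  \theta=1-\frac1{2\ln\lambda},\qquad
  \nu=\frac{48AK\ln^2\lambda}{m},\qquad
  f_i=\max\Bigl\{1,\frac{\psi_i}{\nu w_i}\Bigr\}^{\theta}.
\]
Then $0<\theta<1$, $\nu\ge1$, and $\psi_i$ is nonincreasing. For $x>0$, the
budgets $k'$ with $\nu\OPT^{k'}\le x<\psi_{k'}$ form an interval. If this
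interval is $\{j,\ldots,k\}$, Lemma~\ref{lem:count} gives at least $k-j+1$
steps with $\nu w_i\le x<\psi_i$. Integrating against $dx/x$, we get
\[
  \prod_if_i\ge\prod_k\max\Bigl\{1,\frac{\psi_k}{\nu\OPT^k}\Bigr\}^\theta .
\]
The right side is at least $(\lambda/\nu)^{\theta m}$ when $m$ budgets are bad.

If $f_i>1$, choose integers $0\le t\le\log_2\lambda$ and $n\ge0$ with
$\psi_i/\OPT^i\in[2^t,2^{t+1})$ and $\psi_i/(\nu w_i)\in[2^n,2^{n+1})$. Then
the test
\[
  \bigl(i,\ 2^{t+1-n}\OPT^i/\nu,\ 2^t\OPT^i,\ 2^{\theta(n+1)}\bigr)
\]
passes and has weight at least $f_i$. Its price is at most
$4\cdot2^{-(1-\theta)n}/\nu$. There are at most $3\ln\lambda$ values of $t$,
and $\sum_n2^{-(1-\theta)n}\le2/(1-\theta)=4\ln\lambda$. So all these tests
together have price at most $48K\ln^2\lambda/\nu=m/A$. By
Lemma~\ref{lem:tests} and Markov's inequality, the probability of at least $m$
bad budgets is at most $e^m(\nu/\lambda)^{\theta m}\le(e^{3/2}\nu/\lambda)^m$.
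\end{proof}

Part of the logarithmic loss came from guessing the cost at each step. To avoid
it, we separate the bad budgets that are preceded by a long run of expensive
steps. Such a run is itself exponentially unlikely.

\begin{proof}[Proof of the first bound in \eqref{eq:main}]
Put $B=(m\lambda/(4AK))^{1/6}$. We may assume $B^2\ge8A$, since otherwise the
bound is trivial for $\kappa\ge4A(8A)^3$. Define the integer $L$ by
$B^{L+1}\le\lambda<B^{L+2}$. As $\lambda\ge B^6$, we have $L\ge5$. Moreover,
\begin{equation}\label{eq:B}
  4AB^{4-L}K\le m .
\end{equation}
Let $b_k=\lceil\log_B\OPT^k\rceil$, which is nonincreasing in $k$. For a step
$i$ and an integer $b$, let $\psi_{i,b}=\max\{B^{b+L},B^{b_i-1}\}$. Since
$\ALG^i\ge\max\{\ALG^k,\OPT^i\}$ for $i\le k$,
\begin{equation}\label{eq:bad}
  \text{if $k$ is bad, then }\ALG^i\ge\psi_{i,b_k}\text{ for all }i\le k .
\end{equation}
Define the deterministic quantities
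\[
  q_k=\#\{j\le k:b_j\le b_k+L-3\},
  \qquad
  z_b=\sum_{i\le K:\ b_i\ge b+L-2}B^{b+L+1-b_i}.
\]
They satisfy
\begin{equation}\label{eq:time}
  \sum_{i\le k}\frac{B^{b_k+L}}{\psi_{i,b_k}}\le q_k+z_{b_k},
  \qquad
  \sum_{b\in\mathbb Z}z_b\le2B^3K ,
\end{equation}
where the second inequality sums a geometric series for each $i$. Call $k$
\emph{early} if $q_k\le z_{b_k}$, and \emph{late} otherwise. Let $M_1$ and
$M_2$ be the numbers of early and of late bad budgets.

\emph{Early budgets.}
For each value $b$ taken by $b_k$ on an early budget, let $k(b)$ be the last
early budget with this value. Say that step $i$ \emph{witnesses} $b$ if
$i\le k(b)$, $w_i\le B^b$ and $\ALG^i\ge\psi_{i,b}$. Suppose that $s\ge1$ early
bad budgets have $b_k=b$. Apply Lemma~\ref{lem:count} to the first and the last
of them. Together with \eqref{eq:bad}, it shows that at least $s$ steps witness
$b$. Hence $M_1\le\sum_in_i$, where $n_i$ is the number of values witnessed by
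step $i$.

If $n_i=n\ge1$ and $b$ is the largest of these values, then the test
$(i,B^{b-n+1},\psi_{i,b},(B/2)^n)$ passes. Take all such tests, over all $b$,
all $i\le k(b)$ and all $n\ge1$. By \eqref{eq:time} and \eqref{eq:B}, their
total price is
\[
  \sum_b\sum_{i\le k(b)}\frac{B^{b+1}}{\psi_{i,b}}
  \le2B^{1-L}\sum_bz_b\le4B^{4-L}K\le\frac mA .
\]
Lemma~\ref{lem:tests} gives $\E(B/2)^{M_1}\le e^m$, and therefore
\begin{equation}\label{eq:early}
  \Prob[M_1\ge m/2]\le e^m(2/B)^{m/2}.
\end{equation}

\emph{Late budgets.}
Group the late bad budgets by the value of $\lfloor b_k/(L-2)\rfloor$. If $k$
is the last budget of a group, then the group has at most $q_k$ members. Keep
the last budgets of either the even or the odd groups. If $M_2\ge m/2$, one of
these choices gives late bad budgets $k_1<\cdots<k_s$ with
\begin{equation}\label{eq:sequence}
  b(r+1)\le b(r)-(L-1)\quad(r<s),
  \qquad
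  \sum_rq(r)\ge m/4,
\end{equation}
where $b(r)=b_{k_r}$ and $q(r)=q_{k_r}$.

Fix a sequence of late budgets satisfying \eqref{eq:sequence}, and let $\cE$ be
the event that all of them are bad. Put
\[
  f_i=\prod_{r:\,k_r\ge i}
  B^{\one[w_i\le B^{b(r)+L-3}]\,+\,(L-3)\one[w_i\le B^{b(r)}]} .
\]
By Lemma~\ref{lem:count}, among the steps up to $k_r$, at least $q(r)$ have
$w_i\le B^{b(r)+L-3}$ and at least one has $w_i\le B^{b(r)}$. Thus
$\prod_if_i\ge\prod_rB^{q(r)+L-3}$.

Consider a step $i\le k_s$, and let $r$ be the first index with $k_r\ge i$.
Suppose that $\cE$ holds and $f_i>1$. Let $r+n$ be the last index that
contributes to $f_i$. By \eqref{eq:bad}, one of the two tests
\[
  \bigl(i,\ B^{b(r+n)+L-3},\ \psi_{i,b(r)},\ B^{(L-2)n+1}\bigr),
  \qquad
  \bigl(i,\ B^{b(r+n)},\ \psi_{i,b(r)},\ B^{(L-2)(n+1)}\bigr)
\]
passes and has weight $f_i$. By \eqref{eq:sequence}, each has price at most
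$B^{b(r)+L-2-n}/\psi_{i,b(r)}$. Sum over $n$ and $i$, and use \eqref{eq:time}
and the lateness of $k_r$. The total price is at most
\[
  \sum_r4B^{-2}\bigl(q(r)+z_{b(r)}\bigr)
  \le8B^{-2}\sum_rq(r)\le\frac1A\sum_rq(r).
\]
Lemma~\ref{lem:tests} now gives
$\Prob[\cE]\le B^{(3-L)s}(e/B)^{\sum_rq(r)}\le B^{(3-L)s}(e/B)^{m/4}$. A union
bound over the sequences, followed by \eqref{eq:B}, yields
\begin{equation}\label{eq:late}
  \Prob[M_2\ge m/2]\le(1+B^{3-L})^K(e/B)^{m/4}\le e^m(e/B)^{m/4}.
\end{equation}

The sum of \eqref{eq:early} and \eqref{eq:late} is at most
$2e^m(e/B)^{m/4}\le(16e^5/B)^{m/4}$. This is at most
$(\kappa K/(m\lambda))^{m/24}$ when $\kappa\ge4A(16e^5)^6$.
\end{proof}

\section{Analysis of the geometric mean}\label{sec:constant}

\subsection{Forecasting the final cost}

For a nonempty center set $C$ and $i\ge0$, define the forecast
\[
  V_i(C)=\min_{\cA}\Bigl\{\alpha\sum_{P\in\cA}\OPT^1(P)
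  +\phi\Bigl(X\setminus\bigcup\cA,\ C\Bigr)\Bigr\},
\]
where $\cA$ ranges over families of at most $i$ disjoint nonempty subsets of
$X$. We have $V_0(C)=\phi(X,C)$ and $V_i(C)\ge\OPT^{|C|+i}$. The forecast
cannot increase when $i$ grows or when a center is added to $C$.

\begin{lemma}\label{lem:forecast}
Write $V_i=V_i(C)$.
\begin{enumerate}[label=(\roman*)]
  \item If $i\ge1$, $V_0>0$ and $c$ is a cost-proportional sample, then
  \[
    \E\,V_{i-1}(C\cup\{c\})\le V_i\Bigl(1+\frac{V_{i-1}-V_i}{V_0}\Bigr).
  \]
  \item If $0\le i<i'$, then $V_i-V_{i'}\le(1-i/i')V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\cA$ attain $V_i$. Put $\delta=V_{i-1}-V_i\ge0$ and
$\Delta_y=V_{i-1}(C\cup\{y\})-V_i$. Always $\Delta_y\le\delta$. If
$y\in P\in\cA$, we can drop $P$ from $\cA$ and serve it from $y$, so also
$\Delta_y\le\phi(P,\{y\})-\alpha\OPT^1(P)$.

Apply Lemma~\ref{lem:balance} to each $P\in\cA$. Use the second bound on
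$\Delta_y$ for the mass $p_y$, and the first bound for all remaining mass. This
gives
\[
  \sum_{y\in X}\phi(y,C)\Delta_y
  \le\delta\Bigl(\alpha\sum_{P\in\cA}\OPT^1(P)
  +\phi\Bigl(X\setminus\bigcup\cA,\ C\Bigr)\Bigr)=\delta V_i .
\]
Dividing by $V_0$ proves (i).

(ii) If $\cA$ attains $V_{i'}$, then
$V_0-V_{i'}=\sum_{P\in\cA}(\phi(P,C)-\alpha\OPT^1(P))$. This sum has at most
$i'$ terms, all nonnegative by optimality. Keeping at most $i$ largest terms
shows that $V_0-V_i\ge(i/i')(V_0-V_{i'})$. Hence
$V_i-V_{i'}\le(1-i/i')(V_0-V_{i'})$.
\end{proof}

\subsection{Summing over the budgets}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
First assume $\OPT^N>0$. For a budget $j\le N$, follow the positive quantity
$V_{j-k}(C_k)$ for $k=1,\ldots,j$. Its last value is $\ALG^j$.

To bound its first value, take an optimal $j$-clustering and drop the cluster
$P$ that contains $c_1$. Given $P$, the center $c_1$ is uniform in $P$, so it
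serves $P$ at expected cost $2\OPT^1(P)\le\alpha\OPT^1(P)$. Thus
$\E V_{j-1}(C_1)\le\alpha\OPT^j$. Jensen's inequality,
Lemma~\ref{lem:forecast}(i) and $\ln(1+x)\le x$ give
\[
  \E\ln R_j\le\ln\alpha+\sum_{k=1}^{j-1}
  \E\,\frac{V_{j-k-1}(C_k)-V_{j-k}(C_k)}{V_0(C_k)} .
\]
Sum over $N-W<j\le N$. For fixed $k$, the terms telescope to the expectation of
$(V_i(C_k)-V_{i'}(C_k))/V_0(C_k)$, where $i'=N-k$ and $i=(i'-W)_+$. By
Lemma~\ref{lem:forecast}(ii), this is at most $\min\{1,W/(N-k)\}$. Therefore
\[
  \sum_{j=N-W+1}^N\E\ln R_j
  \le W\ln\alpha+\sum_{n=1}^{N-1}\min\Bigl\{1,\frac Wn\Bigr\}
  \le W\ln\frac{e\alpha N}{W}.
\]

If $\OPT^N=0$, apply this to the $W'<W$ budgets of the range that have positive
optimum, if there are any. The others contribute $0$, and
$x\ln(e\alpha N/x)$ is increasing on $(0,N]$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

As in \cite{AV07,BR13}, we use a regular simplex. Let $X$ contain $n_j$ copies
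of the $j$th standard basis vector. Distinct locations are at squared distance
$2$, so $k$-means++ samples locations without replacement, proportionally to
$n_j$. Equivalently, it takes them in increasing order of independent
exponential clocks $\tau_j$ with rates proportional to $n_j$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
Let $M=\lceil\lambda\rceil+1$ and $n_j=M^{2K-j}$ for $j\le2K$. For $k<2K$, the
first $k$ locations show that $0<\OPT^k<2n_k/(M-1)$. If $\tau_{j'}<\tau_j$ for
some $j\le k<j'$, then $C_k$ misses one of these locations. In that case
$\ALG^k\ge2n_k$ and $R_k>\lambda$. In particular, each budget fails with
probability at least $p=1/(M+1)$, where
$1/(4\lambda)\le p\le\min\{1/3,1/\lambda\}$.

Suppose $m\le K/2$. The $n=\lceil K/2\rceil$ events $\tau_{k+1}<\tau_k$ for
$k=K,K+2,\ldots$ below $2K$ are independent, each of probability $p$. Since
$np\le K/\lambda\le m$, at least $m$ of them occur with probability at least
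\[
  \binom nmp^m(1-p)^n\ge\Bigl(\frac{np}{m}\Bigr)^me^{-2np}
  \ge\Bigl(\frac{K}{8e^2m\lambda}\Bigr)^m ,
\]
and $8e^2<60$. If $m>K/2$, use the event $\tau_{K+m}<\tau_K$, which makes $m$
budgets fail. Its probability is
$1/(M^m+1)\ge(4\lambda)^{-m}\ge(K/(8m\lambda))^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Let $M=\lceil\sqrt K\rceil+1$, $q=1-1/M=e^{-\delta}$, and $n_j=M^{3K}q^j$ for
$j\le3K$. These are integers. Divide all costs by $M^{3K}$ and give $\tau_j$
rate $q^j$. Centers at the origin and at the first $k-1$ locations show that
$\OPT^k\le q^k/(1-q)$.

Fix $\zeta\in(0,1)$. Put $t=e^{\delta k-\gamma+\zeta}$ and $x_j=tq^j$, and let
\[
  S=\sum_j\one[\tau_j\le t],\qquad U=\sum_jx_j\one[\tau_j>t].
\]
Uniformly over $K^{3/4}\le k<2K$, we have $\delta\to0$, $t\to\infty$ and
$x_{3K}\to0$. If $h$ is a bounded function with at most two monotone pieces,
then $\sum_jh(x_j)=\delta^{-1}\int_{x_{3K}}^th(u)\,du/u+O(1)$. Using
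$\int_0^t(1-e^{-u})\,du/u=\ln t+\gamma+o(1)$, we obtain
\[
  \delta\,\E S=\delta k+\zeta+o(1),\qquad \delta\,\E U=1+o(1).
\]
The variances of $S$ and $U$ are at most $\sum_jx_je^{-x_j}$ and
$\sum_jx_j^2e^{-x_j}$, and both sums are $O(1/\delta)$. By Chebyshev's
inequality, $S\ge k$ and $\delta U\ge1-\zeta$ with probability $1-o(1)$. On
this event, $C_k$ misses every location with $\tau_j>t$, so $\ALG^k\ge2U/t$ and
\[
  R_k\ge2(1-\zeta)\,\frac{1-q}{\delta}\,e^{\gamma-\zeta}.
\]
Since $(1-q)/\delta\to1$, a small enough $\zeta$ proves the claim.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Other budget distributions.}
Every nonincreasing distribution on the positive integers is a mixture of
uniform distributions on ranges $\{1,\ldots,K\}$. Theorem~\ref{thm:constant}
therefore gives $\exp(\E\ln R_k)<7.12$ for all of them, including geometric
distributions and truncated power laws.

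\paragraph{The exact constant.}
For $k$ uniform in $\{1,\ldots,K\}$ and large $K$, the worst-case geometric
mean lies between $2e^\gamma-o(1)$ and $e\alpha$. We suspect that the lower
bound is the truth, but have not been able to prove it. We also do not show
that the small constant of Theorem~\ref{thm:constant} holds with the
exponentially high probability of Theorem~\ref{thm:main}. Finally, our results
concern the tails and the logarithm of $R_k$; they do not address the question
in \cite{Roz26} about the mean of $R_k$ itself.

\end{document}
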